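\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Dynamic Maximal Matching against an Adaptive Adversary:\\
Superconstant Lower Bounds on Edge Flips and Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal matching can be maintained in $O(1)$ amortized time against an
oblivious adversary, in graphs [Solomon, FOCS 2016] and in hypergraphs of
constant rank [Assadi and Solomon, ESA 2021]. Bhattacharya, Chakrabarty and
Henzinger [IPCO 2017] achieved constant update time deterministically, but for
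an approximately maximal fractional matching. We show, unconditionally and in
two models, that some relaxation of the problem is necessary.

First, suppose that every edge is assigned to a matched endpoint, its
\emph{owner}, as in the two randomized algorithms above. We prove that an
adaptive adversary can force $(\log n)^{1/3-o(1)}$ amortized changes to the
matching and the owners in graphs, and $(\log n)^{1-o(1)}$ in hypergraphs of
rank three. If the matching changes by $O(1)$ edges per update, the bound is
$\Omega(\log n)$. These bounds hold for randomized algorithms with unlimited
computation, whereas $O(1)$ changes suffice against an oblivious adversary.

Second, in the dynamic distributed model with local wakeup, every algorithm
that restores a maximal matching within $O(1)$ rounds of each update can be
forced to send $\Omega(\log\log n)$ amortized messages, however long a message
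may be. This bound assumes nothing about owners.
\end{abstract}

\section{Introduction}

In the fully dynamic maximal matching problem, edges are inserted into and
deleted from a graph on $n$ nodes, and after each update we must hold a matching
to which no edge can be added. Such a matching is a $2$-approximate maximum
matching, and its endpoints form a $2$-approximate vertex cover. In a
hypergraph of rank $f$ the same object gives an $f$-approximate set cover.

The known update times depend strongly on the adversary. An \emph{oblivious}
adversary fixes the updates in advance, while an \emph{adaptive} one sees the
current matching before choosing the next update. Against an oblivious
adversary, Baswana, Gupta and Sen~\cite{BGS} obtained $O(\log n)$ amortized
time, Solomon~\cite{Sol} obtained $O(1)$, and Assadi and Solomon~\cite{AS}
obtained $O(f^2)$ for rank $f$. A deterministic algorithm has to withstand an
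adaptive adversary. Here the bound $O(\sqrt m)$ of Neiman and Solomon~\cite{NS}
for $m$ edges was followed by $\tilde O(n^{8/9})$~\cite{BBKS} and
$n^{1/2+o(1)}$~\cite{CKS}.

Bhattacharya, Chakrabarty and Henzinger~\cite{BCH} asked whether Solomon's
constant update time can be had deterministically. They showed that it can for
an $O(f^3)$-approximate vertex cover and fractional matching, and Bhattacharya
and Kulkarni~\cite{BK} improved the ratio for graphs to $2+\epsilon$. For
maximal matching itself, we are aware of no earlier superconstant lower bound
on the amortized cost. Bernstein et al.~\cite{BBFKS} separated the two
adversaries for maximal independent set and maximal clique under fine-grained
hypotheses. Their results do not cover matchings.

In this paper we prove that constant cost is impossible in two models.

\paragraph{Algorithms with owners.}
The algorithms of~\cite{Sol,AS} certify maximality edge by edge. Each edge is
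held by a matched endpoint, its \emph{owner}, and a node that becomes free must
give up the edges it owns. In the language of set cover, every element is
assigned to a chosen set that contains it. The algorithm of~\cite{BCH} does the
same with its vertex cover, where the owner is an endpoint of highest level.
Call a change of owner a \emph{flip}. We show that an adaptive adversary can
force the amortized number of flips and changes to the matching to be
\[
\Omega\!\left(\frac{(\log n)^{1/3}}{(\log\log n)^{2/3}}\right)
\ \text{in graphs,}\qquad
\Omega\!\left(\frac{\log n}{(\log\log n\cdot\log\log\log n)^{3}}\right)
\ \text{in rank three.}
\]
These are bounds on changes to the output, so they hold on every machine. For
maximal matching with owners they separate the two adversaries unconditionally.
The bound for graphs also applies to algorithms in which a node reports every
change of status to its out-neighbors in some orientation, such as the
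low-arboricity algorithm of~\cite{NS} and the flipping game of Kaplan and
Solomon~\cite{KS}.

\paragraph{Distributed algorithms.}
In the local wakeup model~\cite{PPS,AS}, an update wakes the endpoints of the
edge, and other nodes wake only on receiving a message. Constantly many rounds
per update always suffice, and the question is how few messages are needed.
The deterministic algorithm of Antaki, Liu and Solomon~\cite{ALS} sends
$O(\sqrt m)$. We show that every algorithm with $O(1)$ worst-case rounds needs
$\Omega(\log\log n)$ amortized messages against an adaptive adversary. The
bound remains superconstant for up to $(\log\log n)^{1/3-\epsilon}$ rounds.

\subsection{Our Techniques}

Both results follow from a statement about the sequence of matchings alone. An
edge \emph{alternates} during a time interval if it is present throughout and
each of its endpoints is free at some moment. An alternation forces a flip, and
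on our distributed instances it forces a message across the edge. We show that
the algorithm must change its matching often or let edges alternate often.

The adversary works in phases. It deletes a set of matched edges that lie far
apart in a hypergraph of high girth. Unless the algorithm makes a large repair
around many of them, it has many free nodes either before or after the
deletions. The adversary restores the deleted edges and inserts a random
matching on these free nodes.

The algorithm would like to use new free nodes in every phase, but it has only
$n$ nodes. We divide time into dyadic windows and show by counting that a
typical free node is used again at many different scales. At each scale the
algorithm chooses which nodes to reuse after seeing the random edges, so it
could try to reuse an independent set. We therefore count only nodes that were
already free many times in the window. A set of such nodes has a short
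description compared with the number of random edges it receives, and a union
bound shows that it spans about as many edges as expected. Each of these edges
alternates, or is deleted, in the next window.

Summing a cost over a dyadic decomposition of time is an idea of
Wilber~\cite{Wil} and of P\u{a}tra\c{s}cu and Demaine~\cite{PD}. The
distributed bound adds a standard indistinguishability argument, which replays
the causal past of an event in the sense of Lamport~\cite{Lam}.

\paragraph{Remark.}
We do not settle the question on a general word RAM or in the cell-probe model.
An algorithm there need not touch an edge whenever it alternates. For example,
it may test adjacency among a few free nodes, as in~\cite{CKS}. Our distributed
bound needs the limit on rounds to hold in the worst case. The algorithms
of~\cite{Sol,AS} use $O(1)$ rounds only on average, so we claim no separation
between the adversaries in that model.

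\section{Notations and Preliminaries}

We work with $f$-uniform hypergraphs on $n$ nodes, where $f\in\{2,3\}$, and call
their hyperedges edges. The edge set is initially empty. Throughout, $n$ is
sufficiently large and $\log$ is to base two. A \emph{cycle} of length $s\ge2$
consists of distinct edges $e_1,\dots,e_s$ and distinct nodes $v_1,\dots,v_s$
with $v_i\in e_i\cap e_{i+1}$, indices modulo $s$. The distance between two
nodes is the least number of edges on a path joining them. The distance between
two edges is their distance in the intersection graph of the edges.

\emph{State $t$} is the situation after the $t$-th update has been processed,
and $M_t$ is the maximal matching in that state. A node is \emph{free} if no
matched edge contains it. An algorithm may be randomized, but its matching must
always be maximal. Its \emph{recourse} is $R=\sum_t|M_t\sd M_{t-1}|$.

\begin{definition}
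An interval of states $[s,t]$ is an \emph{alternation} of an edge $e$ if $e$ is
present in all these states and every endpoint of $e$ is free in at least one
of them. Let $a(e)$ be the largest number of alternations of $e$ whose sets of
updates $\{s+1,\dots,t\}$ are pairwise disjoint, and let $A=\sum_e a(e)$.
\end{definition}

By maximality every alternation has $s<t$. For an integer $\rho\ge1$, put
$g=\rho$ if $f=2$ and $g=2^\rho$ if $f=3$. Our main result is the following
trade-off.

\begin{theorem}\label{th:main}
There is a constant $c>0$ with the following property. Let $f\in\{2,3\}$ and
$1\le\rho\le\sqrt{\log n}$. There is an adaptive adversary that, against any
algorithm, makes $\tau$ updates with $n\le\tau\le14n^2$, such that with
probability $1-o(1)$,
\[
\frac R\tau\ \ge\ \frac{g}{14}
\qquad\text{or}\qquad
\frac A\tau\ \ge\ \frac{c\log n}{(\rho\log 2\rho)^f}-1 .
\]
\end{theorem}

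\begin{corollary}\label{cor:owner}
Suppose that an algorithm maintains a maximal matching and, for every edge, a
matched endpoint as its owner. An adaptive adversary can force the amortized
sum of recourse and flips to be
$\Omega((\log n)^{1/3}/(\log\log n)^{2/3})$ for $f=2$, and
$\Omega(\log n/(\log\log n\cdot\log\log\log n)^3)$ for $f=3$. If the amortized
recourse is $O(1)$, it can force $\Omega(\log n)$ amortized flips. All three
bounds hold with probability $1-o(1)$.
\end{corollary}

\begin{proof}
No endpoint can own an edge throughout one of its alternations, so there are at
least $A$ flips. Apply Theorem~\ref{th:main} with
$\rho=\lceil(\log n)^{1/3}/(\log\log n)^{2/3}\rceil$, with
$\rho=\lceil\log\log n\rceil$, and with a large constant $\rho$, respectively.
\end{proof}

The same proof covers a graph algorithm that keeps any orientation, pays one
unit to reverse an edge, and pays one unit per out-edge when a node changes
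between free and matched. During an alternation either the edge is reversed or
its tail changes status.

In contrast, the algorithm of~\cite{AS} stores every edge either with a matched
endpoint or with a matched edge that meets it, and takes $O(f^2)$ expected
amortized time against an oblivious adversary. Its recourse and flips are
therefore $O(1)$ per update for $f\le3$.

\paragraph{The distributed model.}
Each node of a graph has an identifier, unlimited memory and random bits, and
knows its incident edges. Its output is its mate, or the fact that it is free.
An update wakes the two endpoints. In each synchronous round, the nodes that
are awake may send messages of any length to neighbors, which wake on receiving
them. A sleeping node does nothing and learns nothing. In an \emph{$r$-round
algorithm}, all nodes are asleep again at most $r$ rounds after every update,
and their outputs describe a maximal matching. The next update comes only after
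that.

\begin{theorem}\label{th:dist}
There is a constant $c>0$ such that for $1\le r\le(\log\log n)^{1/3}$, an
adaptive adversary making at least $n$ updates forces any $r$-round algorithm,
with probability $1-o(1)$, to send at least
\[
\frac{c\log\log n}{r^3\log^2 2r}-1
\]
messages per update on average.
\end{theorem}

For a deterministic algorithm, fixing the adversary's coins turns each of these
results into a single bad update sequence.

\paragraph{Parameters.}
The adversary depends on integers $\rho,k\ge1$. We set
\begin{equation}\label{eq:par}
\begin{gathered}
d=2^k,\qquad B=(4d)^{2\rho+1},\qquad N=6\left\lfloor\frac n{180B}\right\rfloor,
\qquad L=8\rho k,\qquad T=2^L,\\
\lambda=\log2\rho,\qquad \delta=\frac1{256\rho\lambda},\qquad
\eta=\frac{(\delta/4)^f}{4f},\qquad K=\lceil\eta^{-3}\rceil .
\end{gathered}
\end{equation}
There will be $T$ phases with $N$ free nodes each, and all degrees will be at
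most $d+1$. The pair $(\rho,k)$ is \emph{admissible} if $B\le n^{1/4}$ and
$k\ge C_0\lambda$, where $C_0$ is a large absolute constant. We assume from now
on that it is.

\begin{claim}\label{cl:par}
The following hold.
\begin{enumerate}
\item[(a)] $n/(60B)\le N\le n/(30B)$, $\ T\le n$, and $NT\ge2nd$.
\item[(b)] $KL(\eu/\delta)^{\delta L}\le d/2$.
\item[(c)] $\eta\ge(\log n)^{-O(1)}$ and $\ln(\eu K)/K\le\eta^2/16$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The bounds on $N$ are immediate, and $T\le B^4\le n$. For $k\ge7$ we have
$\log(120Bd)\le7+(k+2)(2\rho+1)+k\le8\rho k$. So $T\ge120Bd$ and $NT\ge2nd$.

(b) We have $\log(\eu/\delta)=\log(128\eu)+\lambda+\log\lambda\le11\lambda$.
Hence $\delta\log(\eu/\delta)\le1/(16\rho)$ and
$(\eu/\delta)^{\delta L}\le2^{k/2}$. Since $\lambda\le\rho$, we have
$\eta^{-1}=O(\rho^6)$ and $KL=O(\rho^{19}k)$. This is at most $2^{k/2-1}$ when
$k\ge C_0\lambda$.

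(c) The first bound follows from $\rho\le\log n$. For the second,
$\ln(\eu K)/K\le\eta^3(1+3\ln(1/\eta))$ and $\eta\le2^{-23}$.
\end{proof}

We shall use twice the standard estimate
\begin{equation}\label{eq:binom}
\sum_{i\le\alpha s}\binom si\le(\eu/\alpha)^{\alpha s}\qquad(0<\alpha\le1).
\end{equation}

\section{The adversary: Forcing free nodes and joining them by random edges}
\label{sec:adv}

The adversary first inserts $\lfloor n/f\rfloor$ disjoint \emph{base edges}. It
then runs phases $p=1,\dots,T$. A phase calls PROBE until a call succeeds, and
then calls JOIN once. The adversary \emph{stops early} as soon as $T$ calls to
PROBE have failed in total. It maintains the following invariant.

\begin{invariant}\label{inv}
Every node lies in at most $d+1$ edges, and there is no cycle of length at most
$2\rho$. Outside the calls to PROBE, all base edges are present.
\end{invariant}

Under the invariant an edge meets at most $3d$ other edges. So at most $(4d)^s$
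edges lie within distance $s$ of a given edge. Likewise, at most $(4d)^s$ nodes
lie within distance $s$ of a given node.

\medskip\noindent\textbf{PROBE:}
Let $M$ be the current matching. It meets every base edge, so
$|M|\ge\lfloor n/f\rfloor/f\ge n/10\ge3NB$. Choose greedily a set $X\subseteq M$
of $3N$ edges at pairwise distance greater than $2\rho+1$. This is possible
because each choice excludes at most $B$ edges. Delete the edges of $X$, let
$M'$ be the matching after the last deletion, and insert the edges of $X$ again.

The call \emph{succeeds} if $M$ or $M'$ leaves at least $N$ nodes free. In that
case let $F_p$ be the $N$ smallest free nodes of the first such matching, where
$p$ is the current phase.

\medskip
We say that $v$ \emph{occurs} in phase $p$ if $v\in F_p$. The occurrences of
each node are divided, in order, into \emph{epochs} of $d$ occurrences. An epoch
is \emph{complete} once it has all $d$ of them, so each node has at most one
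incomplete epoch. An epoch \emph{occurs} in a phase if one of its occurrences
does.

\medskip\noindent\textbf{JOIN:}
Order $F_p$ uniformly at random and cut the ordering into $N/f$ consecutive
\emph{tuples} of $f$ nodes. Go through the tuples in order. \emph{Reject} a
tuple if two of its nodes are \emph{close}, and \emph{accept} it otherwise.
Then insert the accepted tuples as edges. Finally, for every node whose epoch
became complete in this phase, delete all its non-base edges.

\medskip
By default, two nodes are close if their distance is at most $2\rho$ in the
current hypergraph together with the tuples already accepted in this phase.
Section~\ref{sec:dist} uses a stricter rule. The analysis applies to any rule
that is determined by the history before the ordering is drawn and by the
earlier tuples, and that satisfies:
\begin{enumerate}
\item[(C1)] nodes that are close by default are close;
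\item[(C2)] each node is close to at most $n^{1/4}$ nodes.
\end{enumerate}

Invariant~\ref{inv} holds by induction. PROBE restores the hypergraph it started
with. A node gains at most one edge per occurrence and loses all its non-base
edges at the end of each epoch, which bounds its degree. By (C1), an accepted
tuple is not an existing edge and closes no cycle of length at most $2\rho$.
The default rule satisfies (C2), since $(4d)^{2\rho}\le B$.

Apart from inserting the base edges, the adversary deletes $X$, reinserts $X$,
inserts accepted tuples, and deletes edges at the ends of epochs. We call each
such group of updates, and also the group of base insertions, a \emph{batch}.
The order within a batch is arbitrary for now.

\section{Analysis of the adversary}

\paragraph{Relevant counters.}
Besides $R$ and $A$, we count the updates $\tau$, the deletions $D$, and the
rejected tuples $Q$. There are between $T$ and $2T$ calls to PROBE, each with
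$3N$ deletions and $3N$ insertions. The calls to JOIN make at most $NT/2$
insertions and at most $NT/2$ deletions in all. With Claim~\ref{cl:par}(a), this
gives
\begin{equation}\label{eq:count}
n\le\tau\le14NT\le14n^2\qquad\text{and}\qquad D\le7NT .
\end{equation}
If all $T$ phases are completed, we also count the number $Y$ of \emph{useful
pairs}, defined in Section~\ref{sec:win}. Informally, a useful pair is a tuple
together with a later time window in which all its nodes occur again. The
analysis rests on four lemmas.

\begin{lemma}\label{lm:fail}
If the adversary stops early, then $R\ge gNT$.
\end{lemma}

\begin{lemma}\label{lm:useful}
With probability $1-o(1)$, the adversary stops early or $Y\ge2\eta LNT$.
\end{lemma}

\begin{lemma}\label{lm:reject}
With probability $1-o(1)$, we have $Q\le\eta NT$.
\end{lemma}

\begin{lemma}\label{lm:charge}
If the adversary does not stop early, then $A\ge Y-LQ-D$.
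\end{lemma}

They are proved in Sections~\ref{sec:fail}--\ref{sec:charge}. The last three,
together with~\eqref{eq:count}, give the next statement.

\begin{corollary}\label{cor:alt}
With probability $1-o(1)$, the adversary stops early or $A\ge(\eta L-7)NT$. In
the second case, for an absolute constant $c_1>0$,
\[
\frac A\tau\ \ge\ \frac{c_1k}{\rho^{f-1}\lambda^f}-1 .
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $k=\lfloor\log n/(20\rho)\rfloor$ and the default rule. Since
$\rho\le\sqrt{\log n}$, we have $k\ge C_0\lambda$ and
$\log B\le3\rho(k+2)\le\frac14\log n$. So $(\rho,k)$ is admissible. The theorem
now follows from~\eqref{eq:count}, Lemma~\ref{lm:fail} and
Corollary~\ref{cor:alt}.
\end{proof}

Theorem~\ref{th:dist} is proved in Section~\ref{sec:dist}. In all proofs we fix
the random bits of the algorithm, so that the only randomness is in the
orderings drawn by JOIN.

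\subsection{Windows, scales and useful pairs}\label{sec:win}

For $0\le j\le L$, divide the $T=2^L$ phases into consecutive \emph{windows} of
$2^j$ phases, and call $j$ their \emph{scale}. The windows form a complete
binary tree. If $W$ is a left child, let $W'$ be its right sibling, and let
$U_W$ be the set of epochs that occur at least $K$ times in $W$ and at least
once in $W'$. If $W$ is a right child, let $U_W=\emptyset$.

Consider an occurrence in phase $p$ and a scale $j<L$, and let $W$ be the window
of scale $j$ that contains $p$. The scale $j$ is \emph{useful} for the
occurrence if its epoch belongs to $U_W$. A \emph{useful pair} consists of a
tuple, accepted or not, and a scale that is useful for all $f$ occurrences in
the tuple.

\subsection{Proof of Lemma~\ref{lm:fail}}\label{sec:fail}

Consider a failed call to PROBE, and measure distances in the hypergraph at its
start. The \emph{ball} of $e\in X$ is the union of the edges within distance
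$\rho$ of $e$. The $3N$ balls are disjoint, and fewer than $2N$ nodes are free
in $M$ or in $M'$. Hence at least $N$ edges of $X$ are \emph{enclosed}, meaning
that every node of the ball is matched in both $M$ and $M'$.

Let $H=M\sd M'$, and let $\Gamma$ be the intersection graph of $H$. Every node
lies in at most two edges of $H$. So a cycle of $\Gamma$ yields a cycle of the
hypergraph of the same length, and $\Gamma$ has no cycle of length at most
$2\rho$.

Let $e$ be enclosed. It belongs to $H$, since it is in $M$ and was deleted. Let
$h\in H$ be within distance $\rho$ of $e$, and let $v\in h$. The edge $h$ lies
in exactly one of the two matchings. The other matching covers $v$ by a
different edge, which is also in $H$. Different nodes of $h$ give different
edges, as there is no cycle of length two. Thus $h$ has degree $f$ in $\Gamma$.

The non-backtracking walks in $\Gamma$ of length at most $\rho$ from $e$ end at
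distinct edges, and there are
\[
1+f\sum_{i=0}^{\rho-1}(f-1)^i\ \ge\ g
\]
of them. So the ball of $e$ contains at least $g$ edges of $H$, and
$|H|\ge gN$. The recourse during the call is at least $|H|$. Summing over $T$
failed calls proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lm:useful}}

We first show that there are many useful scales, whatever the sets $F_p$ are.

\begin{claim}\label{cl:scales}
Suppose that all $T$ phases are completed. In every complete epoch, at least
$d/2$ occurrences have at least $\delta L$ useful scales each.
\end{claim}

\begin{proof}
Fix the epoch and a set $J\subseteq\{0,\dots,L-1\}$. Call an occurrence of the
epoch a \emph{$J$-occurrence} if its set of useful scales is exactly $J$. We
show that there are at most $KL$ of them.

Walk down the tree of windows from the root. Suppose that the current window
has children $W$ and $W'$ of scale $j$.
\begin{itemize}
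\item If $j\in J$, move to $W$. There is no $J$-occurrence in $W'$, since it is
a right child.
\item If $j\notin J$ and the epoch does not occur in $W'$, move to $W$.
\item If $j\notin J$ and the epoch occurs in $W'$, move to $W'$. If $W$ contains
a $J$-occurrence, then the epoch is not in $U_W$, and so it occurs at most $K-1$
times in $W$.
\end{itemize}
Each of the $L$ steps leaves behind at most $K-1$ of the $J$-occurrences, and
the final window, a single phase, contains at most one. The total is at most
$(K-1)L+1\le KL$.

By~\eqref{eq:binom} and Claim~\ref{cl:par}(b), at most
$KL(\eu/\delta)^{\delta L}\le d/2$ occurrences have fewer than $\delta L$ useful
scales.
\end{proof}

Let $x_{p,j}$ be the fraction of the $N$ occurrences in phase $p$ for which $j$
is useful. At most $nd\le NT/2$ of the $NT$ occurrences lie in incomplete
epochs. Claim~\ref{cl:scales} therefore gives
$\sum_{p,j}x_{p,j}\ge\delta LT/4$, and by convexity
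\begin{equation}\label{eq:jensen}
\sum_{p=1}^T\sum_{j=0}^{L-1}\frac Nf\,x_{p,j}^f\ \ge\
\frac Nf\,LT\left(\frac\delta4\right)^f=4\eta LNT .
\end{equation}

Suppose that a set of $xN$ nodes of $F_p$ is fixed before the ordering is drawn.
The expected number of tuples inside it is
\begin{equation}\label{eq:mean}
\frac Nf\cdot\binom{xN}{f}\Big/\binom Nf\ \ge\
\frac Nf\prod_{i=0}^{f-1}\max\left(0,\,x-\frac iN\right)\ \ge\ \frac Nf\,x^f-1 .
\end{equation}
We cannot apply this to $U_W$ directly, because $U_W$ depends on later choices
of the algorithm. Instead we take a union bound over its possible descriptions.

Fix a window $W$ of $w$ phases. A \emph{position} is a pair $(p,i)$ with
$p\in W$ and $1\le i\le N$. It refers to the occurrence of the $i$-th smallest
node of $F_p$. Fix a set $P$ of positions. For $p\in W$, let $S_p^P$ consist of
the nodes of $F_p$ whose current epoch has an occurrence at a position
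$(p',i)\in P$ with $p'\le p$. This set is determined before the ordering of
phase $p$ is drawn. Let $Z_p^P$ be the number of tuples of phase $p$ inside
$S_p^P$, and let $\mu_p^P$ be its expectation conditioned on the history before
that ordering. For a phase whose call to JOIN is never reached, set both to
zero.

\begin{claim}\label{cl:conc}
With probability $1-o(1)$, for every window $W$ of $w$ phases and every set $P$
of at most $wN/K$ positions in it,
\[
\sum_{p\in W}Z_p^P\ \ge\ \sum_{p\in W}\mu_p^P-\eta wN .
\]
\end{claim}

\begin{proof}
Fix $W$ and $P$, and reveal the ordering of each phase one entry at a time.
Exchanging two entries changes $Z_p^P$ by at most $2$. So revealing one entry
changes the conditional expectation of $Z_p^P$ by at most $2$. Concatenating
these Doob martingales over $p\in W$ gives a martingale with $wN$ steps that
starts at $0$ and ends at $\sum_p(Z_p^P-\mu_p^P)$. By Azuma's inequality, the
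stated bound fails with probability at most $\exp(-\eta^2wN/8)$.

By~\eqref{eq:binom} and Claim~\ref{cl:par}(c), there are at most
$(\eu K)^{wN/K}\le\exp(\eta^2wN/16)$ choices of $P$. There are fewer than
$2T\le2n$ windows. The total failure probability is at most
$2n\exp(-\eta^2N/16)$. This is $o(1)$, since $N\ge n^{3/4}/60$ and
$\eta\ge(\log n)^{-O(1)}$.
\end{proof}

Assume that the event of Claim~\ref{cl:conc} holds and that all phases are
completed. Let $W$ be a window of scale $j<L$ with $w$ phases, and let $P$
consist of the first position in $W$ of each epoch in $U_W$. Each such epoch
takes at least $K$ of the $wN$ positions, so $|P|\le wN/K$. For $p\in W$, the
set $S_p^P$ consists exactly of the nodes of $F_p$ whose current epoch is in
$U_W$. Hence $|S_p^P|=x_{p,j}N$, and $Z_p^P$ is the number of useful pairs with
phase $p$ and scale $j$. We sum over all windows of all $L$ scales and
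use~\eqref{eq:jensen} and~\eqref{eq:mean}. Since $\eta N\ge1$,
\[
Y\ \ge\ 4\eta LNT-LT-\eta LNT\ \ge\ 2\eta LNT .
\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lm:reject}}

Condition on the history and on the earlier tuples of a phase, and suppose that
$s\ge f$ nodes of $F_p$ remain. The next tuple is a uniformly random $f$-subset
of them. It contains at most three pairs of nodes, and by (C2) each pair is
close with probability at most $n^{1/4}/(s-1)$. Summing over $s$ and over the
phases gives $\mathbb E[Q]\le3Tn^{1/4}(1+\ln n)=o(\eta NT)$. Markov's inequality
completes the proof.\qed

\subsection{Proof of Lemma~\ref{lm:charge}}\label{sec:charge}

A tuple belongs to at most $L$ useful pairs, so at least $Y-LQ$ useful pairs
have an accepted tuple. Consider one of them, with edge $e$ inserted in phase
$p$ and with scale $j$. Let $W$ be the window of scale $j$ containing $p$. It is
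a left child. Let $I$ be the interval of states from the end of $W$ to the end
of $W'$.

The $f$ epochs of the tuple all occur in $W'$, so none of them is complete at
the end of $W$. Thus JOIN has not deleted $e$ by then, and $e$ is present in the
first state of $I$. Moreover, each endpoint of $e$ is free in some state of $I$.
So either $I$ is an alternation of $e$, or $e$ is deleted during $I$. Charge the
pair to that alternation or to the first such deletion.

For a fixed tuple, the windows $W'$ at different scales are disjoint, because
they are right siblings of different windows on one root-to-leaf path. The same
$f$-set can be accepted a second time only after JOIN has deleted it, and
everything charged by the earlier tuple has happened by then. Hence no deletion
is charged twice, and the alternations charged to one edge have disjoint sets
of updates. This gives $Y-LQ\le A+D$.\qed

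\subsection{Proof of Theorem~\ref{th:dist}}\label{sec:dist}

Let $f=2$ and set
\[
\rho=r+2,\qquad k=\left\lfloor\frac{\log\log n}{400r^2}\right\rfloor,\qquad
\gamma=(2T)^{4r+4}.
\]
Since $r\le(\log\log n)^{1/3}$, the pair $(\rho,k)$ is admissible. Also
$L+1\le25rk$, so $\log\gamma\le200r^2k$ and $\gamma\le\sqrt{\log n}$.

Let $G^*$ be the graph of all base edges and all tuples accepted so far,
including those deleted since. Its degrees are at most $T+1$. We specialize the
adversary in two ways.

First, two nodes are close if their distance in $G^*$ is at most $\gamma$. Then
(C1) holds because $\gamma\ge2\rho$, and (C2) holds because
$(2T)^\gamma\le n^{1/4}$. Every cycle of $G^*$ is longer than $\gamma$.

Second, we fix the order within each batch. Two updates of a batch
\emph{conflict} if their edges have endpoints at distance at most $2r$ in $G^*$.
Each update conflicts with fewer than $\chi=(2T)^{2r+2}$ others. Color the batch
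greedily with $\chi$ colors so that conflicting updates get different colors,
and perform the updates color by color. An update wakes only nodes within
distance $r$ of its endpoints, so two updates of the same batch and color wake
disjoint sets of nodes.

\begin{claim}\label{cl:nofail}
Every call to PROBE succeeds.
\end{claim}

\begin{proof}
Otherwise, by Section~\ref{sec:fail}, there is an enclosed edge $e\in X$, and
$M\sd M'$ contains a path of $\rho$ edges from an endpoint $u$ of $e$ to some
node $z$. The output of $z$ differs between $M$ and $M'$. So $z$ was woken by
the deletion of some $e'\in X$, and it lies within distance $r$ of an endpoint
of $e'$. If $e'\ne e$, then the distance between $e$ and $e'$ is at most
$\rho+r+1$, contrary to the choice of $X$. If $e'=e$, then $u$ and $z$ are also
joined by a path of at most $r+1<\rho$ edges. This gives a cycle of length less
than $2\rho$, contrary to Invariant~\ref{inv}.
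\end{proof}

So the adversary does not stop early, and there are $4T+1\le5T$ batches. A
\emph{chain} is a sequence of updates, increasing in time, in which every two
consecutive updates wake a common node. A chain contains at most one update of
each color from each batch, so it has at most $5T\chi$ updates.

\begin{claim}\label{cl:msg}
During every alternation of an edge $e$, some message is sent along $e$.
\end{claim}

\begin{proof}
Write $e=\{u,v\}$ so that, within the alternation, $u$ is free in state $s$ and
$v$ is free in a state $t>s$. Suppose that no message crosses $e$ during the
updates $s+1,\dots,t$. Among these updates, let $S$ consist of those that begin
a chain, within the same range, whose last update wakes $v$. Chains of length
one are allowed. If $b\in S$, then $S$ also contains every earlier update in the
range that wakes a node woken by $b$.

Start from state $s$ and perform only the updates in $S$, in their original
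order. We claim by induction that each $b\in S$ is legal and runs exactly as it
did originally. Indeed, every node that $b$ originally woke has, since state
$s$, been woken by the same updates as in the original execution. So it has the
same memory and the same incident edges, and therefore sends the same messages.
At the end $v$ has the memory it had in state $t$, so it is free.

No update in the range inserts or deletes $e$, and no message crosses $e$. Hence
any two nodes woken by one of these updates are at distance at most $2r+1$ in
$G^*-e$. If an update in $S$ woke $u$, its chain would give a path from $u$ to
$v$ in $G^*-e$ of length at most $5T\chi(2r+1)<\gamma$. Together with $e$ this
would be a cycle of length at most $\gamma$, which is impossible.

So $u$ sleeps throughout the new execution and is still free. The edge $e$ is
present and has two free endpoints, which contradicts the correctness of the
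algorithm.
\end{proof}

By Claim~\ref{cl:msg}, at least $A$ messages are sent. By Claim~\ref{cl:nofail}
and Corollary~\ref{cor:alt}, with probability $1-o(1)$,
\[
\frac A\tau\ \ge\ \frac{c_1k}{\rho\lambda^2}-1\ \ge\
\frac{c\log\log n}{r^3\log^22r}-1
\]
for an absolute constant $c>0$. This proves Theorem~\ref{th:dist}.\qed

\end{document}
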